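# Exact chirped solitons and their existence threshold in the nonlinear Schrödinger equation with the pseudo-Raman term, anti-diffusion gain and nonlinear loss

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct exact moving solitons of the nonlinear Schrödinger equation (NLSE) with the pseudo-Raman term, anti-diffusion gain $p$, and cubic loss $g$. These solitons were recently predicted for small $p$ and $g$, as a fixed point (FP) of the sech approximation which exists at $g>p/2$. Using the accumulated norm as the coordinate, we obtain them as convergent series of polynomials. For every $p>0$, they are proved to branch off towards stronger loss from $g_c=2p/(1+3\sqrt{1+p^2})$, which remains below $2/3$ for arbitrarily strong gain. For small $p$, they exist at all $g>g_c$. The amplitude, width and velocity are found in closed form, with a relative error controlled uniformly in both regimes. At strong loss, the peak intensity and velocity exceed the FP values by factors approaching $64/25$ and $8/5$. Existence is also proved in the explicit region $p\le1/10$, $g_c<g\le1/8$, which contains the previously simulated solitons. For weak gain and loss, the threshold is sharp and the soliton is unique among single-humped pulses of bounded scaled amplitude. In that limit, the FP correctly determines the soliton's two internal eigenvalues, although the background is unstable.

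## Highlights

- Solitons of the full NLSE are constructed without a trial function.
- Either the gain or the nonlinear loss may be arbitrarily strong.
- The threshold and the direction of the bifurcation are found exactly.
- Uniqueness is proved for weak gain and loss.

**Keywords**: Nonconservative Nonlinear Schrödinger Equation; Pseudo-Raman Effect; Anti-diffusion Gain; Chirped Solitons; Existence Threshold

## 1. Introduction

A soliton in a nonconservative medium must keep both its norm and its momentum in balance. In optical fibers, the momentum balance is broken by stimulated Raman scattering (SRS), which shifts the soliton's spectrum [1]. A spatial counterpart, the pseudo-SRS effect, appears when high-frequency waves are coupled to viscous low-frequency ones [2]. It may be compensated by inhomogeneous dispersion [2,3] or by external forcing [4].

Another means of compensation is wavenumber-dependent gain or loss [5,6]. The corresponding Ginzburg–Landau equations with the SRS term were studied by soliton perturbation theory and numerical methods [7,8], and exact kinks were found for special coefficients of the cubic-quintic equation [9]. Without SRS, the cubic equation has the exact chirped pulse of Hocking and Stewartson [10] and Pereira and Stenflo [11]. If the wavenumber-independent gain is absent too, this quiescent pulse survives on a single curve in the parameter plane, where its amplitude is arbitrary [12].

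Recently, Gromov and Malomed [13] introduced the NLSE combining pseudo-SRS of strength $\mu$, anti-diffusion gain $p$, and cubic loss $g$. Their balance equations for an unchirped sech pulse have an FP with amplitude and velocity given by

$$A_*^2=\frac{25}{12}\frac{\sigma p^2}{\mu^2},\qquad V_*=\frac56\frac{\sigma p}{\mu},\qquad \sigma\equiv\frac{2g}{p}-1>0 .\tag{1}$$

The FP is attractive at $\sigma>1$. The prediction was supported by simulations at $p=1/10$, with $g=1/10$ and $1/8$. To our knowledge, the existence of these solitons has not been proved, either in this model or in its Ginzburg–Landau counterpart. Moreover, the approximation leading to Eq. (1) requires both $p$ and $g$ to be small.

Here we prove the existence, and allow either coefficient to be arbitrarily large. The threshold turns out to be the curve known at $\mu=0$ from Ref. [12]. The new results concern the moving solitons which the pseudo-SRS term creates above this curve. We combine the usual logarithmic-derivative variables [14] with the Lagrangian mass coordinate, familiar from gas dynamics. This makes the linearization around the chirped pulse triangular, so that it can be inverted with an explicit bound.

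Section 2 reduces the model to a normal form. The solitons are constructed in Section 3, the main statements being Results 1 and 2. Uniqueness and stability are addressed in Section 4, and Section 5 summarizes the findings and their limits.

## 2. The model

We consider the equation

$$2i\Psi_t+(1+ip)\Psi_{xx}+(2+ig)|\Psi|^2\Psi+\mu\Psi(|\Psi|^2)_x=0,\qquad p,g,\mu>0 .\tag{2}$$

It is Eq. (27) of Ref. [13] with constant $p$, as adopted in the analytical part of that work. The substitution $\Psi(x,t)\to\Psi^*(x,-t)$ reverses the signs of $p$ and $g$. Our existence and uniqueness results therefore apply also to the Ginzburg–Landau equation with ordinary filtering, cubic gain and SRS.

By a *soliton* we mean a nonzero solution $\Psi=U(\xi)e^{i\omega t}$, $\xi=x-Vt$, with real $V,\omega$ and exponentially decaying $U,U'$. It obeys

$$(1+ip)U''-2iVU'-2\omega U+(2+ig)|U|^2U+\mu U(|U|^2)'=0 .\tag{3}$$

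The soliton is *single-humped* if $|U|$ is positive, nondecreasing to the left of some point, and nonincreasing to the right of it.

Define $\theta=\arctan p$, $\gamma=\arctan(g/2)$, and $d=1/(1+ip)=e^{-i\theta}\cos\theta$. The substitution

$$U=A\,u(y)\exp(iV\xi\cos^2\theta),\qquad y=\ell\xi,\qquad A,\ell>0,\tag{4}$$

casts Eq. (3) in the form

$$(\partial_y-\beta)^2u-\lambda^2u+E|u|^2u+m\,u(|u|^2)_y=0,\tag{5}$$

where

$$\beta=\frac{V\sin\theta\cos\theta}{\ell},\quad \lambda^2=\frac{2\omega d-V^2d^2}{\ell^2},\quad E=\frac{(2+ig)dA^2}{\ell^2},\quad m=\frac{\mu dA^2}{\ell}.$$

We fix $\ell$ and $A$ by requiring $\lambda=1+i\alpha$, with real chirp $\alpha$, and $\int|u|^2dy=2$.

Conversely, a localized solution of Eq. (5) with $m=\nu e^{-i\theta}$, $\nu>0$, yields a soliton with

$$\ell=\frac{\nu\sqrt{4+g^2}}{\mu|E|},\qquad A^2=\frac{\nu\ell}{\mu\cos\theta},\qquad V=\frac{\beta\ell}{\sin\theta\cos\theta},\tag{6}$$

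provided that two matching conditions hold:

$$\arg E=\gamma-\theta,\tag{7}$$

$$\beta^2=D(\alpha)\sin\theta,\qquad D(\alpha)\equiv(1-\alpha^2)\sin\theta+2\alpha\cos\theta .\tag{8}$$

Equation (8) states that $\omega$ is real.

At $m=\beta=0$, Eq. (5) has the chirped solution [10,11]

$$u=(\operatorname{sech}y)^{\lambda},\qquad E=E_0\equiv\lambda(\lambda+1),\qquad \arg E_0=\chi(\alpha)\equiv\arctan\alpha+\arctan\frac\alpha2 .$$

Accordingly, we define $\alpha_0\in[-\sqrt2,\sqrt2]$ and the basic parameter $\delta$ by

$$\chi(\alpha_0)=\gamma-\theta,\qquad \delta=D(\alpha_0)\sin\theta=(1+\alpha_0^2)\sin\theta\,\sin(\theta+2\arctan\alpha_0).\tag{9}$$

For $p>0$, $\delta$ vanishes at $\alpha_0=-\tau$, where $\tau\equiv\tan(\theta/2)$. This happens at

$$g=g_c(p)\equiv\frac{2\tau}{2+\tau^2}=\frac{2p}{1+3\sqrt{1+p^2}} .\tag{10}$$

Let $\gamma_c=\arctan(g_c/2)$. For $\alpha^2\le2$, the derivative $d\chi/d(\arctan\alpha)$ lies in $[3/2,2]$. Hence $\theta+2\arctan\alpha_0$ lies between $\gamma-\gamma_c$ and $\frac43(\gamma-\gamma_c)$, and its modulus is at most $2\pi/3$. It follows that the ratio of $\delta$ to $\theta(\gamma-\gamma_c)$ is confined between two positive absolute constants. In particular, $\delta$ has the sign of $g-g_c$, and

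$$0<\delta\le\min\{3p,\;2(g-g_c)\}\qquad\text{at } g>g_c .\tag{11}$$

## 3. Exact soliton solutions

### 3.1. The accumulated norm as the coordinate

Set $\rho=|u|^2$ and $u_y/u=w+\beta$, and introduce $s\in(-1,1)$ by $ds=\rho\,dy$. Equation (5) becomes

$$\rho w_s+w^2-\lambda^2+E\rho+m\rho\rho_s=0,\qquad \rho_s=2(\operatorname{Re}w+\beta).\tag{12}$$

The chirped pulse is now simply $w=-\lambda s$, $\rho=1-s^2$. We look for solutions in the form

$$w=-\lambda s+(1-s^2)f(s),\qquad \rho=(1-s^2)[1+k(s)] .\tag{13}$$

The functions $f$ and $k$ are taken from the Banach algebra $\mathcal A$ of power series $f=\sum_{n\ge0}f_ns^n$ with finite norm $\|f\|=\sum|f_n|$. Real parts are taken coefficientwise, and $\Pi$ denotes removal of the constant term.

The second equation (12), with $\rho(\pm1)=0$, is solved by

$$\beta=-\frac12\int_{-1}^1(1-s^2)\operatorname{Re}f\,ds,\qquad k=K\operatorname{Re}f,\tag{14}$$

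$$Ks^n=\frac{2s^{n+1}}{n+3}-\frac{4\,(s^{n-1}+s^{n-3}+\cdots)}{(n+1)(n+3)},$$

where only nonnegative powers are kept. The operator $K$ reverses parity. For even $n$ we have $\|Ks^n\|=2(2n+1)/[(n+1)(n+3)]\le2/3$. For odd $n$ we have $\|Ks^n\|=4/(n+3)$, and $\|\Pi Ks\|=1/2$. Thus

$$\|K\|\le1,\qquad \|\Pi K\|\le\tfrac23,\qquad |\beta|\le\tfrac23\|f_{\rm even}\| .\tag{15}$$

Dividing the first equation (12) by $\rho$, we obtain

$$Lf+E-E_0=2ms-2m\left[(1-s^2)\operatorname{Re}f+\beta\right]+\mathcal N,\tag{16}$$

$$Lf\equiv(1-s^2)f'-2(1+\lambda)sf+\lambda^2K\operatorname{Re}f,\qquad \mathcal N\equiv\frac{(\lambda k-sf)^2-f^2}{1+k}.$$

Any solution of Eq. (16) with $\|f\|\le1/5$ produces a localized solution of Eq. (5). Indeed, $\rho$ is then comparable to $1-s^2$, so the solution of $ds/dy=\rho(s)$, $s(0)=0$, approaches $\pm1$ exponentially. The function $u=\sqrt\rho\,\exp\left(i\int_0^y\operatorname{Im}w\,dy\right)$ solves Eq. (5) and has norm 2. It differs from $(\operatorname{sech}y)^\lambda$ by $O(\|f\|)$, both uniformly and in $H^1$.

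This solution is single-humped. Zeros of $\rho_s=2[-s+(1-s^2)\operatorname{Re}f+\beta]$ lie in $|s|\le1/3$, and there $\rho_{ss}\le-2+\frac{10}3\|f\|<0$.

### 3.2. The convergent polynomial expansion

We first invert $\Pi L$. If the term with $K$ is dropped, the equation $\Pi Lf=h$ amounts to

$$(n+2)f_{n+2}-(n+2+2\lambda)f_n=h_{n+1},\qquad n\ge0 .\tag{17}$$

For a polynomial $h$, downward recursion gives a polynomial $f$ whose degree is lower by one. Since $|n+2+2\lambda|\ge n+4$,

$$(n+4)|f_n|\le|h_{n+1}|+(n+2)|f_{n+2}| .$$

Summation over $n$ yields $4\|f\|\le\|h\|$. The solution operator $\mathcal T$ thus extends to all $h\in\Pi\mathcal A$, with $\|\mathcal T\|\le1/4$. The solution is unique in $\mathcal A$, because $h=0$ implies $|f_{n+2}|\ge|f_n|$.

The full linear equation is $f=\mathcal T(h-\lambda^2\Pi K\operatorname{Re}f)$. By Eq. (15), it is solved by iteration if $|\lambda|^2<6$. The inverse $\mathcal S=(\Pi L)^{-1}$ obeys

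$$\|\mathcal S\|\le\frac1{4-\frac23|\lambda|^2}.\tag{18}$$

This covers all the chirps we need, as $1+\alpha_0^2\le3$. The operator $\mathcal S$ reverses parity and lowers the degree of a polynomial by one. It is analytic in $\alpha$, because $\alpha$ enters $L$ only through bounded terms.

The nonconstant part of Eq. (16) is equivalent to

$$f=\mathcal S\,\Pi\left[2ms-2m(1-s^2)\operatorname{Re}f+\mathcal N\right],\tag{19}$$

while its constant part determines $E$. As $\mathcal N=O(\|f\|^2)$, the analytic implicit-function theorem gives a unique small solution for $|\alpha|\le3/2$ and $|m|$ below an absolute constant. The solution is real-analytic in $\alpha$, $\operatorname{Re}m$ and $\operatorname{Im}m$. Its expansion in $m$ therefore converges in $\mathcal A$. By induction, the term of order $j$ is a polynomial in $s$ of degree at most $j-1$.

Equation (16) is invariant under $m\to-m$, $f(s)\to-f(-s)$, $\beta\to-\beta$. Hence $E$ is even in $\nu$, $\beta$ is odd, and

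$$f=b+cs+O(\nu^3),\qquad \beta=B\nu+O(\nu^3),\qquad E=E_0+E^{(2)}+O(\nu^4).$$

Here $b$ is of the first order in $m$, while $c$ and $E^{(2)}$ are of the second. Below, subscripts $r$ and $i$ denote real and imaginary parts.

At the first order, Eq. (16) gives $(1+\lambda)b-\lambda^2b_r/3=-m$. Therefore

$$b_r=-\frac{3(2m_r+\alpha m_i)}{10+3\alpha^2},\qquad b_i=-\frac{m_i}2-\frac{\alpha b_r}6,\qquad B=\frac{2(2\cos\theta-\alpha\sin\theta)}{10+3\alpha^2}.\tag{20}$$

At the second order, with $a\equiv\frac23\lambda b_r-b$, the coefficients of $s^2$ and $s^0$ give

$$-(3+2\lambda)c+\tfrac12\lambda^2c_r=2mb_r+a^2,\qquad E^{(2)}=-\tfrac23mb_r-b^2-c+\tfrac12\lambda^2c_r .\tag{21}$$

### 3.3. The threshold, amplitude and velocity

It remains to satisfy Eqs. (7) and (8). We work on the closed square $0\le\theta,\gamma\le\pi/2$. Its compactness makes all the estimates uniform, including the limits $p\to\infty$ and $g\to\infty$.

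Since $\chi'>0$, Eq. (7) determines $\alpha$ as an analytic function of small $\nu^2$:

$$\alpha=\alpha_0-\frac{\operatorname{Im}(E^{(2)}/E_0)}{\chi'(\alpha_0)}+O(\nu^4).$$

Equation (8) then becomes a scalar equation, analytic in $\nu^2$:

$$G(\nu^2)\equiv-\delta+W\nu^2+O(\nu^4)=0,\qquad W=B^2+\frac{D'\sin\theta}{\chi'}\operatorname{Im}\frac{E^{(2)}}{\nu^2E_0},\tag{22}$$

with $W$ evaluated at $\alpha=\alpha_0$. We need $W$ on the set $\delta=0$. This set consists of the side $\theta=0$ and the curve $\gamma=\gamma_c$.

On the side $\theta=0$, we have $W=B^2>0$.

On the curve, $\alpha=-\tau$ and $e^{-i\theta}=\lambda^2/|\lambda|^2$. Writing $T=\tau^2$, we find

$$D'=2,\qquad \sin\theta=\frac{2\tau}{1+T},\qquad |E_0|^2=(1+T)(4+T),\qquad \chi'=\frac{3(2+T)}{|E_0|^2},\qquad B=\frac{2(1+\cos\theta)}{10+3T}.$$

The ratio $E^{(2)}/(B\nu)^2$ does not depend on $\nu$, so it may be calculated with $m=\frac13(10+3T)\lambda^2$. Equations (20) and (21) then yield

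$$B\nu=\tfrac43,\qquad b=-2-i\alpha(3+T),\qquad a=\tfrac23+i\alpha\left(\tfrac53+T\right),$$

$$c_r=\frac{10(116+29T+18T^2+9T^3)}{81(5+T)},\qquad c_i=\alpha\left(\frac{44}9+\frac{4T}3-\frac{c_r}5\right),$$

and consequently

$$\begin{aligned}\operatorname{Im}(E^{(2)}E_0^*)&=\alpha\left[\frac{39+3T}{10}\,c_r-\frac{52}3-15T-\frac{34}3T^2-3T^3\right]\\&=\frac{8\tau(1+T)(104+146T+63T^2+9T^3)}{27(5+T)} .\end{aligned}$$

Substitution in Eq. (22) gives $W=B^2Q$, where

$$Q=1+\frac{2T(104+146T+63T^2+9T^3)}{9(2+T)(5+T)}\ge1 .\tag{23}$$

Thus $B$ and $W$ are positive on the whole compact set $\delta=0$. They stay above a positive constant wherever $|\delta|$ is small enough. There, $G$ increases on a fixed neighborhood of zero and has exactly one root in it,

$$\nu^2=\frac\delta W\,[1+O(\delta)] .$$

This root is positive precisely when $\delta>0$, i.e., when $g>g_c$.

Finally, the smooth function $W-B^2Q$ vanishes both at $\theta=0$ and at $\gamma=\gamma_c$. It is therefore $O(\theta|\gamma-\gamma_c|)=O(|\delta|)$, and $W$ may be replaced by $B^2Q$ in the root. We also have $\max\rho=1+O(\nu^2)$, because $k=O(\nu|s|+\nu^2)$. With Eq. (6), this proves the main result.

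**Result 1.** *There is an absolute constant $\delta_0>0$ such that Eq. (2) has a single-humped soliton for all $p,g,\mu>0$ with $0<\delta\le\delta_0$. By Eq. (11), this includes*

- *every $p>0$, with $g_c(p)<g\le g_c(p)+\delta_0/2$;*
- *every $g>g_c(p)$, with $p\le\delta_0/3$.*

*The soliton has the form (4), with $u=(\operatorname{sech}y)^{1+i\alpha_0}+O(\sqrt\delta)$. Its peak intensity, inverse width and velocity are*

$$\max|\Psi|^2\simeq\frac{M\sqrt{1+p^2}}{\mu^2B^2}\,\frac\delta Q,\qquad \ell\simeq\frac{M}{\mu B}\sqrt{\frac\delta Q},\qquad V\simeq\frac{M(1+p^2)}{\mu pB}\,\frac\delta Q .\tag{24}$$

*Here $M^2=(4+g^2)/[(1+\alpha_0^2)(4+\alpha_0^2)]$, and $B$ is taken at $\alpha=\alpha_0$. The relative errors in Eq. (24) are $O(\delta)$, uniformly in $p$, $g$ and $\mu$.*

Three limits show how this result relates to the FP.

*Weak gain and loss.* For $p\to0$ at fixed $\sigma>0$, we have $\delta=\sigma p^2/3+O(p^4)$. Equation (24) reproduces Eq. (1), and shows that its relative error is $O(p^2)$.

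*Strong gain.* The threshold $g_c$ is always lower than $p/2$, and it tends to $2/3$ at $p\to\infty$. Solitons therefore exist also at $\sigma<0$, where there is no FP. In fact, they exist at arbitrarily small values of $g/p$.

*Strong loss.* For $p\to0$ at fixed $g$, the chirp obeys $g=6\alpha_0/(2-\alpha_0^2)$, and Eq. (24) reduces to

$$\max|\Psi|^2\simeq\frac{(10+3\alpha_0^2)^2}{24}\frac{pg}{\mu^2},\qquad V\simeq\frac{10+3\alpha_0^2}{6}\frac g\mu .\tag{25}$$

These values exceed those of Eq. (1) by factors $(1+3\alpha_0^2/10)^2$ and $1+3\alpha_0^2/10$. At $g\to\infty$, the factors tend to $64/25$ and $8/5$.

### 3.4. An explicit existence region

The constant $\delta_0$ was obtained by compactness. The bound (18) also allows us to treat definite parameter values. Let $p\le1/10$ and $g_c<g\le1/8$, and consider the rectangle

$$|\alpha|\le0.1,\qquad 0\le\nu\le0.22 .\tag{26}$$

In it, Eqs. (18) and (20) give

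$$|\lambda|\le1.005,\quad \|\mathcal S\|\le0.301,\quad |b|\le0.133,\quad |b_i|\le0.0132,\quad |a|\le0.05 .$$

Put $f=b+\varphi$ and $\psi=\lambda k-sf=as+\lambda K\operatorname{Re}\varphi-s\varphi$. Since $b=\mathcal S(2ms)$, Eq. (19) takes the form

$$\varphi=\mathcal S\,\Pi\left[-2m(1-s^2)\operatorname{Re}f+(\mathcal N+b^2)\right].\tag{27}$$

We bound the even and odd parts separately. If two functions have even and odd norms $(e_1,o_1)$ and $(e_2,o_2)$, those of their product are at most $(e_1e_2+o_1o_2,\;e_1o_2+o_1e_2)$. The first line of the following table then implies the others.

| Function | Even norm at most | Odd norm at most |
|---|---|---|
| $\varphi$ | 0.014 | 0.027 |
| $f$ | 0.147 | 0.027 |
| $k$ | 0.027 | 0.098 |
| $\psi$ | 0.055 | 0.074 |
| $\psi^2-f^2+b^2$ | 0.0132 | 0.0161 |
| $(1+k)^{-1}-1$ | 0.039 | 0.105 |
| $\mathcal N+b^2$ | 0.017 | 0.021 |
| $\Pi[2m(1-s^2)\operatorname{Re}f]$ | 0.071 | 0.024 |

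As $\mathcal S$ reverses parity, the right-hand side of Eq. (27) has even norm at most $0.301\times0.045<0.014$, and odd norm at most $0.301\times0.088<0.027$. It thus maps the set defined by the first line into itself. Its Lipschitz constant on this set is at most

$$0.301\left[0.88+\frac{2(0.129)(2.005)+2(0.174)}{0.875}+\frac{0.129^2+0.174^2}{0.875^2}\right]<0.6 .$$

The contraction principle gives a solution with $\|f\|<1/5$, which is continuous on the rectangle (26).

To satisfy the matching conditions, we integrate the first equation (12) over $(-1,1)$, using the second one. This gives the exact relation

$$E\int\rho\,ds=\int|w|^2ds+2\beta\int w\,ds+2\lambda^2\equiv4\,[Z+i(\alpha-r)] ,\tag{28}$$

where $4Z=\int|w|^2ds+2-2\alpha^2-4\beta^2$ and $r=-\frac12\beta\int\operatorname{Im}w\,ds$.

By the table, $|\beta|\le0.098$. The modulus of the odd part of $w$ lies between $0.973|s|$ and $1.032|s|$, and that of the even part is at most $0.147(1-s^2)$. Hence

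$$0.64\le Z\le0.69,\qquad |r|\le\tfrac23(0.098)(0.0132+0.014)<0.0018 .$$

Condition (7) is equivalent to

$$\alpha-r-Z\,\frac{g/2-p}{1+pg/2}=0 .\tag{29}$$

The left-hand side is negative at $\alpha=-0.1$ and positive at $\alpha=0.1$. A continuous function with opposite signs on two opposite sides of a rectangle has a connected set of zeros joining the other two sides [15]. Equation (29) therefore holds on a connected set running from $\nu=0$ to $\nu=0.22$. We follow the sign of $\beta^2-D(\alpha)\sin\theta$ along this set.

At $\nu=0$, we have $\alpha=\alpha_0$, and this quantity equals $-\delta<0$.

At $\nu=0.22$, Eqs. (14) and (20) give

$$\beta\ge\frac{0.44\times1.98}{10.03}-\tfrac23(0.014)>0.077,$$

so $\beta^2>0.0059$. On the other hand, $D(\alpha)\sin\theta\le\max\{0,\,p(p+2\alpha)\}$, and Eq. (29) bounds the latter:

- If $p\le1/16$, then $\alpha\le0.69(1/16-p)+0.0018$. Hence $p(p+2\alpha)\le0.09p<0.0057$.
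- If $1/16\le p\le1/10$, then $\alpha\le-0.63(p-1/16)+0.0018$. Hence $p(p+2\alpha)\le p(0.0824-0.26p)<0.0057$.

The sign thus changes along the connected set, and Eq. (8) holds at one of its points with $\nu>0$.

**Result 2.** *Equation (2) has a single-humped soliton for all $\mu>0$, $0<p\le1/10$ and $g_c(p)<g\le1/8$.*

This region includes both parameter sets for which solitons were simulated in Ref. [13].

## 4. Uniqueness and stability at weak gain and loss

### 4.1. Sharpness of the threshold

The construction above does not by itself exclude solitons of other shapes. Fix $C>0$, and consider any sequence of single-humped solitons with

$$p\to0,\qquad 0<g\le Cp,\qquad \mu\max|U|\le C .\tag{30}$$

We show that its members eventually coincide with the solitons of Result 1. We pass to subsequences as needed.

*Choice of the scale.* The norm flux $F=\operatorname{Im}[(1+ip)U^*U']-V|U|^2$ obeys

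$$F'=p|U'|^2-g|U|^4 .$$

In the exponential tails, $U'/U$ tends to nonzero characteristic roots of the linearized equation (3) [16]. Hence $F'>0$ in both tails, so that $F>0$ on the far left and $F<0$ on the far right. There is then a point $\xi_0$ with $F=0$ and $F'\le0$. With $U_0=U(\xi_0)$, this means

$$|U'(\xi_0)|^2\le C|U_0|^4,\qquad V^2\le(1+p^2)C|U_0|^2 .\tag{31}$$

Put $\kappa^2=|U_0|^2+|\omega|$ and $v(X)=U(\xi_0+X/\kappa)/U_0$. The function $v$ solves Eq. (3) with

$$\tilde V=V/\kappa,\qquad \tilde\omega=\omega/\kappa^2,\qquad \tilde\mu=\mu|U_0|^2/\kappa,$$

and with the coefficient $2+ig$ multiplied by $\eta=|U_0|^2/\kappa^2$. By Eqs. (30) and (31), these coefficients and $v'(0)$ are bounded, so we may assume that they converge. We also have $\tilde\mu\le C\sqrt\eta$ and $\tilde\mu\max|v|\le C$.

The limit of $v$ is $e^{i\tilde VX}R(X)$. The function $R$ is real because $F(\xi_0)=0$, and it satisfies

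$$R''+2\tilde\mu R^2R'=\Omega R-2\eta R^3,\qquad \Omega=2\tilde\omega-\tilde V^2,\qquad R(0)=1 .\tag{32}$$

This solution exists on the whole line. If $\tilde\mu>0$, it is bounded by $C/\tilde\mu$. If $\tilde\mu=0$ and $\eta>0$, it is bounded by conservation of energy. If $\eta=0$, the equation is linear. As a limit of single-humped profiles, $|R|$ is monotone near $\pm\infty$ and has no strict local minimum. In particular, $R>0$.

If $\eta=0$, then $\tilde\mu=\tilde V=R'(0)=0$ and $\Omega=\pm2$. This gives $R=\cosh\sqrt2X$ or $R=\cos\sqrt2X$, both of which are excluded. So $\eta>0$, and $R$ tends to equilibria of Eq. (32) at both ends.

If $\Omega\le0$, both equilibria are zero. This is impossible, because $R'+\frac23\tilde\mu R^3$ would then be strictly decreasing. Thus $\Omega>0$.

*The limit profile.* Move the origin to a point of the right slope where $|v|^2=\min\{1/2,\Omega/(4\eta)\}$. On the half-line to the right of it, $|v|\le1$, and the differential equation then bounds $v'$ uniformly. We obtain a new limit $e^{i\tilde VX}R$, with $R$ possibly complex.

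At $X\ge0$, $|R|$ is nonincreasing. Wherever it is positive, it obeys

$$\left(|R|'+\tfrac23\tilde\mu|R|^3\right)'\ge\tfrac12\Omega|R| .$$

Hence $R,R'\to0$ at $+\infty$. The conserved quantity $\operatorname{Im}(R^*R')$ therefore vanishes, and $R$ is real up to a constant phase. As before, $R$ is bounded and positive, and tends to an equilibrium at $-\infty$.

The energy $H=R'^2-\Omega R^2+\eta R^4$ satisfies $H'=-4\tilde\mu R^2R'^2$ and $H(+\infty)=0$, so $H\ge0$. The nonzero equilibrium has $H<0$, hence $R(-\infty)=0$. It follows that $H\equiv0$, $\tilde\mu=0$, and $R$ is the sech soliton.

By monotonicity, the tails of $v$ stay in a small neighborhood of the hyperbolic zero equilibrium. The stable-manifold theorem makes their exponential decay uniform along the sequence. In the variables of Eq. (5), we conclude that, up to shifts of the coordinate and phase,

$$u\to u_0\equiv\operatorname{sech}y\quad\text{in }H^2,\qquad (\alpha,\beta,E,m)\to(0,0,2,0).\tag{33}$$

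*Local uniqueness.* Regard Eq. (5) as an equation for $(u,E,\beta)$ at given $(\alpha,m)$. Impose $\int|u|^2dy=2$, and fix the two shifts by $\int u_0'\operatorname{Re}u\,dy=\int u_0\operatorname{Im}u\,dy=0$. The linearization at the limit (33) has real and imaginary parts

$$L_+\hat u_r+\hat E_ru_0^3-2\hat\beta u_0',\qquad L_-\hat u_i+\hat E_iu_0^3,\qquad L_\pm=\partial_y^2-1+(4\pm2)u_0^2 .$$

The kernels of $L_+$ and $L_-$ are spanned by $u_0'$ and $u_0$, respectively. The two solvability conditions determine $\hat\beta$ and $\hat E_i$. Since $L_+u_0=4u_0^3$, the norm constraint determines $\hat E_r$. The linearization is thus invertible, and the solution is locally unique.

The solution of Section 3.2 with the same $(\alpha,m)$ tends to $u_0$ in $H^1$, and hence in $H^2$ by Eq. (5). The two solutions therefore coincide, and $\nu^2>0$ must be the unique small root of Eq. (22). Conversely, the soliton of Result 1 has $\mu\max|U|=O(p)$ when $g\le Cp$, so it belongs to the class (30). We have proved the following.

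**Result 3.** *For every $C>0$ there is $p_C>0$ such that the following holds at $p\le p_C$ and $0<g\le Cp$. If $g\le g_c(p)$, there is no single-humped soliton with $\mu\max|U|\le C$. If $g>g_c(p)$, there is exactly one, up to shifts of the coordinate and phase.*

### 4.2. Internal modes and the background

Fix $\sigma>0$ and let $p\to0$. By the scaling $\Psi\to\kappa\Psi(\kappa x,\kappa^2t)$, we may set $\mu=p$. The soliton then converges in $H^2$ to $A\operatorname{sech}(A\xi)e^{iq\xi}$, with $A^2=25\sigma/12$ and $q=5\sigma/6$.

Let $\mathcal L_p$ be the linearization of Eq. (2) around the exact soliton, in the frame where the soliton is stationary. As an operator from $H^2$ to $L^2$, it converges to the linearization $\mathcal L_0$ of the conservative NLSE. Zero is an isolated eigenvalue of $\mathcal L_0$ of algebraic multiplicity four. Its generalized eigenspace is spanned by $iU$, $U'$, $\partial_AU$ and $\partial_qU$ [17]. By continuity of spectral projections [18], $\mathcal L_p$ has exactly four eigenvalues near zero, and their invariant subspace $Y_p$ converges to that of $\mathcal L_0$. Two of these eigenvalues vanish by symmetry.

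To find the other two, we use the exact balance equations for $N=\int|\Psi|^2dx$ and $P=\operatorname{Im}\int\Psi^*\Psi_xdx$:

$$\frac{dN}{dt}=\int\left(p|\Psi_x|^2-g|\Psi|^4\right)dx,$$

$$\frac{dP}{dt}=\int\left\{p\operatorname{Im}(\Psi_x^*\Psi_{xx})-g|\Psi|^2\operatorname{Im}(\Psi^*\Psi_x)-\frac\mu2\left[(|\Psi|^2)_x\right]^2\right\}dx .$$

Write them as $dI/dt=p\,\mathcal G[\Psi]$, with $I=(N,P)$ and $\mathcal G$ independent of $p$. They are identities for the vector field of Eq. (2) on $H^2$. Differentiating them at the soliton gives

$$I'[U]\,\mathcal L_p=p\,\mathcal G'[U] .$$

For small $p$, as at $p=0$, the map $I'[U]$ takes $Y_p$ onto $\mathbb R^2$, and its kernel there is spanned by $iU$ and $U'$. The two remaining eigenvalues, divided by $p$, therefore tend to those of $[\partial I/\partial(q,A)]^{-1}\,\partial\mathcal G/\partial(q,A)$, evaluated on the sech family.

The latter matrix is the Jacobian at the FP of the system derived in Ref. [13],

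$$\frac1p\frac{dq}{dt}=-\frac4{15}A^4+\frac23qA^2,\qquad \frac1p\frac{dA}{dt}=-\frac\sigma3A^3+q^2A .$$

Its trace is $\frac23(1-\sigma)A^2$, and its determinant is $\frac49\sigma A^4$.

**Result 4.** *At fixed $\sigma>0$ and $p\to0$, the two nonzero eigenvalues of the exact soliton which emerge from the origin are*

$$\Lambda_\pm=\tfrac23pA^2\,[\zeta_\pm+o(1)],\qquad \zeta_\pm^2+(\sigma-1)\zeta_\pm+\sigma=0 .\tag{34}$$

*For small $p$, these internal modes decay if $\sigma>1$ and grow if $0<\sigma<1$.*

Result 4 does not imply stability against general perturbations. The continuous spectrum of $\mathcal L_p$ contains the curve

$$\Lambda=\tfrac12p\varkappa^2-i\left(\tfrac12\varkappa^2-V\varkappa+\omega\right),\qquad \varkappa\in\mathbb R,$$

whose real part is unbounded. This is the background instability of the infinite system, already noted in Ref. [13].

## 5. Conclusion

We have proved that the NLSE with pseudo-SRS, anti-diffusion gain and cubic loss has exact moving solitons, represented by convergent series of polynomials in the accumulated norm. They branch off towards $g>g_c(p)$ for every strength of the gain, and they persist to arbitrarily strong loss when the gain is weak. Equation (24) describes both regimes, and contains the FP of Ref. [13] as a limit case. Existence was also established in an explicit region containing the parameters simulated in that work. For weak gain and loss, we proved uniqueness and sharpness of the threshold in the class (30), and found the internal eigenvalues.

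The results pertain to constant $p$. We make no claim about nonlinear stability or an attraction basin in the system with absorbing edges. Existence remains open when $p$ and $g-g_c$ are both of order one or larger, and multi-humped solitons have not been classified.

## References

[1] J.P. Gordon, Theory of the soliton self-frequency shift, Opt. Lett. 11 (1986) 662.

[2] E.M. Gromov, B.A. Malomed, Soliton dynamics in an extended nonlinear Schrödinger equation with a spatial counterpart of the stimulated Raman scattering, J. Plasma Phys. 79 (2013) 1057.

[3] E.M. Gromov, B.A. Malomed, Damped solitons in an extended nonlinear Schrödinger equation with a spatial stimulated Raman scattering and decreasing dispersion, Opt. Commun. 320 (2014) 88.

[4] E.M. Gromov, B.A. Malomed, Solitons in a forced nonlinear Schrödinger equation with the pseudo-Raman effect, arXiv:1512.01006.

[5] K.J. Blow, N.J. Doran, D. Wood, Suppression of the soliton self-frequency shift by bandwidth-limited amplification, J. Opt. Soc. Am. B 5 (1988) 1301.

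[6] A. Peleg, D. Chakraborty, Stabilizing solitons of the cubic-quintic nonlinear Schrödinger equation by frequency-dependent linear gain-loss and delayed Raman response, arXiv:2303.11496.

[7] I.M. Uzunov, Z.D. Georgiev, T.N. Arabadzhiev, Influence of intrapulse Raman scattering on stationary pulses in the presence of linear and nonlinear gain as well as spectral filtering, Phys. Rev. E 90 (2014) 042906.

[8] M. Facão, M.I. Carvalho, Existence and stability of solutions of the cubic complex Ginzburg–Landau equation with delayed Raman scattering, Phys. Rev. E 92 (2015) 022922.

[9] Nisha et al., Chirped Lambert W-kink solitons of the complex cubic-quintic Ginzburg–Landau equation with intrapulse Raman scattering, arXiv:2006.07797.

[10] L.M. Hocking, K. Stewartson, On the nonlinear response of a marginally unstable plane parallel flow to a two-dimensional disturbance, Proc. R. Soc. Lond. A 326 (1972) 289.

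[11] N.R. Pereira, L. Stenflo, Nonlinear Schrödinger equation including growth and damping, Phys. Fluids 20 (1977) 1733.

[12] N.N. Akhmediev, V.V. Afanasjev, J.M. Soto-Crespo, Singularities and special soliton solutions of the cubic-quintic complex Ginzburg–Landau equation, Phys. Rev. E 53 (1996) 1190.

[13] E.M. Gromov, B.A. Malomed, Solitons in the nonlinear Schrödinger equation with the pseudo-Raman term, anti-diffusion gain and nonlinear loss, arXiv:2610.13255.

[14] W. van Saarloos, P.C. Hohenberg, Fronts, pulses, sources and sinks in generalized complex Ginzburg–Landau equations, Physica D 56 (1992) 303.

[15] F.E. Browder, On continuity of fixed points under deformations of continuous mappings, Summa Brasil. Math. 4 (1960) 183.

[16] E.A. Coddington, N. Levinson, Theory of Ordinary Differential Equations, McGraw-Hill, New York, 1955, Chaps. 3 and 13.

[17] M.I. Weinstein, Modulational stability of ground states of nonlinear Schrödinger equations, SIAM J. Math. Anal. 16 (1985) 472.

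[18] T. Kato, Perturbation Theory for Linear Operators, Springer, Berlin, 1966, Chap. IV.
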